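\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator*{\essosc}{ess\,osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\begin{document}

\title[Values of finite distortion: a short proof]
{Values of finite distortion: a short proof of Reshetnyak's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

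\begin{abstract}
Let $f\in W^{1,n}_\loc(\Omega,\R^n)$ satisfy
\[
  |Df|^n\le K\det Df+\Sigma\,|f-y_0|^n
\]
in a domain $\Omega\subset\R^n$, where $K\in L^p_\loc$, $\Sigma/K\in L^q_\loc$,
$p>n-1$ and $p^{-1}+q^{-1}<1$. Kangasniemi, Onninen and Zhu proved that, unless
$f\equiv y_0$, every preimage of $y_0$ is isolated and has positive local index,
and $f$ is open there. We give a short proof of this theorem, including the
continuity of $f$, based on two truncations of $\log|f-y_0|$. It needs only
textbook facts on Sobolev functions and the Brouwer degree. In particular, it
uses no Lusin (N) property, no double-logarithmic estimate and no capacity
theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $\Omega$ be a domain in $\R^n$. The \emph{mappings of finite
distortion} in $W^{1,n}_\loc(\Omega,\R^n)$ are the solutions of
\[
  |Df|^n\le KJ_f\qquad\text{a.e.\ in }\Omega,
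\]
where $K\colon\Omega\to[1,\infty)$ is measurable, $|Df|$ is the operator norm,
and $J_f=\det Df$. For bounded $K$, Reshetnyak \cite{Re} proved that nonconstant
solutions are open and discrete. Boundedness was relaxed to $K\in L^1_\loc$ in
the plane by Iwaniec and \v Sver\'ak \cite{IS}, and to $K\in L^p_\loc$, $p>n-1$,
in all dimensions by Manfredi and Villamor \cite{MV}. Onninen and X.~Zhong
\cite{OZ} later gave another proof of the latter result. For $n\ge3$, it fails
at $p=n-1$; see \cite{HR}.

\subsection{Values of finite distortion}
The theory of quasiregular values \cite{KO1,KO2} asks which of these properties
survive at a single point of the target when an error term is allowed. Its
version for variable $K$ is the following; see \cite{DKO,KO3,KOZ}.

\begin{defn}
Let $K\colon\Omega\to[1,\infty)$ and $\Sigma\colon\Omega\to[0,\infty)$ be
measurable. A point $y_0\in\R^n$ is a \emph{value of finite distortion} of
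$f\in W^{1,n}_\loc(\Omega,\R^n)$, with data $(K,\Sigma)$, if
\[
  |Df|^n\le KJ_f+\Sigma\,|f-y_0|^n\qquad\text{a.e.\ in }\Omega.
\]
\end{defn}

\subsection{Reshetnyak's theorem at a single value}
The purpose of this article is to give a short proof of the following theorem of
Kangasniemi, Onninen and Zhu \cite[Theorem 1.2]{KOZ}. The continuity assertion
is due to Kangasniemi and Onninen \cite{KO3}, and we prove it as well.

\begin{thm}\label{thm:main}
Let $y_0$ be a value of finite distortion of $f\in W^{1,n}_\loc(\Omega,\R^n)$
with data $(K,\Sigma)$. Suppose that $K\in L^p_\loc(\Omega)$ and
$\Sigma/K\in L^q_\loc(\Omega)$, where $p,q\in[1,\infty]$ satisfy
\[
  p>n-1\qquad\text{and}\qquad p^{-1}+q^{-1}<1.
\]
Then $f$ has a continuous representative. For this representative, either
$f\equiv y_0$, or the following hold:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
  \item the set $f^{-1}\{y_0\}$ is discrete;
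  \item $i(x_0,f)>0$ for every $x_0\in f^{-1}\{y_0\}$;
  \item $y_0\in\intr f(V)$ whenever $V\subset\Omega$ is a neighborhood of a
  point of $f^{-1}\{y_0\}$.
\end{enumerate}
\end{thm}

The case of constant $K$ was proved in \cite{KO2}, and has been extended to
generalized manifolds by D.~Zhong \cite{Zh}. For the sharpness of the exponents,
we refer to \cite{KOZ}.

\subsection{Methods and a further consequence}
Let $y_0=0$. The proof in \cite{KOZ}, which is the only earlier one we know of,
first shows that $f^{-1}\{0\}$ is small and then that the degree is positive. We
keep this classical outline and shorten both parts.

For the first part, \cite{KOZ} follows \cite{OZ}. A regularized weighted
Caccioppoli inequality gives a Sobolev estimate for $\log\log(1/|f|)$, and
capacity theory then bounds the Hausdorff dimension of $f^{-1}\{0\}$. We instead
integrate by parts once against $(\eta+\log|f|)^+$, where $\eta$ is a cutoff
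function. This test function vanishes near the zeros of $f$, so there is no
singularity to regularize. The result is that the functions
$(1+k^{-1}\log|f|)^+$ are locally bounded in $W^{1,\beta}$ for some $\beta>n-1$.
They converge everywhere to the characteristic function of $\{f\ne0\}$, which is
therefore continuous on almost every sphere. Hence almost every sphere contains
no zero.

For the second part, we use the idea from \cite{KO2,KOZ} that vanishing degree
should make $\log|f|$ bounded. In \cite{KOZ}, this is reached through the
Lusin (N) property, nonnegativity of the degree on small components of sublevel
sets, Sobolev regularity of the spherical logarithm across the zeros, and a
refinement of the $L^\infty$-estimate of \cite{KO3}, which rests on a superlevel
Sobolev inequality. These steps become unnecessary if one works only on the
layers $\{a<|f|<b\}$ with $a>0$. The integral of $J_f/|f|^n$ over a layer is a
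positive multiple of the degree. If the degree is not positive, this is exactly
the input needed for the level set iteration of De Giorgi and Stampacchia
\cite{St}. Negative and zero degrees are thus excluded together, on open sets of
any size. The same iteration proves continuity.

Our estimates also give the Liouville theorem of \cite{KOZ} in a few lines.

\begin{cor}\label{cor:liouville}
In Theorem \ref{thm:main}, suppose in addition that $\Omega=\R^n$, that $f$ is
bounded, and that
\[
  \frac{\Sigma}{K}\in L^1(\R^n)\qquad\text{and}\qquad
  \Lambda:=\sup_{R\ge1}R^{-n}\int_{B(0,R)}K^{n-1}<\infty.
\]
Then the continuous representative of $f$ is identically $y_0$ or omits $y_0$.
\end{cor}

In \cite[Theorem 1.3]{KOZ} this is stated without the hypothesis $p>n-1$,
although the proof there invokes Theorem \ref{thm:main}. We make no claim about
the corollary without that hypothesis.

\section{Preliminaries}

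We write $|E|$ for the Lebesgue measure of a set $E$, $\one_E$ for its
characteristic function, and $\sigma$ for the area of the unit sphere of $\R^n$.
When a center $x_0$ is fixed, we put $B_r=B(x_0,r)$ and $S_r=\partial B_r$.
Everything in this section is standard, and no distortion inequality is
involved.

\subsection{Sobolev functions}
We freely use the chain rule for truncations, and the fact that the gradient of
a Sobolev function vanishes a.e.\ on each level set; see \cite[Chapter 1]{HKM}.
We also use the following three facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S:sobolev} If $U\subset\R^n$ is open and $w\in W^{1,1}_0(U)$, then
$\|w\|_{L^{n/(n-1)}(U)}\le C_n\|\nabla w\|_{L^1(U)}$.

\item\label{S:null} If $B$ is a ball and one coordinate function of
$g\in W^{1,n}(B,\R^n)$ has zero trace on $\partial B$, then $\int_BJ_g=0$.

\item\label{S:morrey} Let $w\in W^{1,\beta}(B_R)$ with $n-1<\beta<\infty$. For
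a.e.\ $r\in(0,R)$, the trace of $w$ on $S_r$ has a continuous representative,
and
\[
  |w(x)-w(x')|^\beta\le C(n,\beta)\,|x-x'|^{\beta-n+1}
  \int_{S_r}|\nabla w|^\beta\,d\cH^{n-1}
\]
for all $x,x'\in S_r$. If $w$ is continuous, this representative is $w|_{S_r}$.
\end{enumerate}
Here \ref{S:sobolev} is the Sobolev inequality, \ref{S:null} is Stokes' theorem
with smooth approximation, and \ref{S:morrey} is Fubini's theorem with Morrey's
inequality in dimension $n-1$; compare \cite[Chapter 2]{HK}.

\subsection{Degree and local index}
Let $f\colon\Omega\to\R^n$ be continuous, let $U\Subset\Omega$ be open, and let
$y\notin f(\partial U)$. The Brouwer degree $\deg(f,y,U)$ is an integer with the
following properties; see \cite[Chapters 1 and 2]{FG}.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D:solve} If $y\notin f(U)$, then $\deg(f,y,U)=0$.

\item\label{D:stable} The degree is unchanged by small perturbations of $y$, and
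by perturbations of $f$ that are uniformly small on $\overline U$.

\item\label{D:add} If $U_0,\dots,U_N\subset U$ are disjoint open sets which
cover $U\cap f^{-1}\{y\}$, then $\deg(f,y,U)=\sum_j\deg(f,y,U_j)$.

\item\label{D:integral} If $f$ is smooth, and $\rho$ is a continuous function
with compact support in the component of $\R^n\setminus f(\partial U)$
containing $y$, then
\[
  \int_U\rho(f)J_f=\deg(f,y,U)\int_{\R^n}\rho.
\]
\end{enumerate}
If $x_0$ is isolated in $f^{-1}\{y\}$, its \emph{local index} is
$i(x_0,f)=\deg(f,y,B_r)$, where $B_r\Subset\Omega$ is any ball centered at $x_0$
with $\overline{B_r}\cap f^{-1}\{y\}=\{x_0\}$.

\subsection{Two integral identities}
Let $f\in W^{1,n}_\loc(\Omega,\R^n)$ be continuous, and let $Z=f^{-1}\{0\}$. On
$\Omega\setminus Z$ we define the vector field
\[
  \xi=(\adj Df)\frac{f}{|f|^n}.
\]
The adjugate of a matrix $M$ satisfies $M\adj M=(\det M)I$ and
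$|\adj M|\le|M|^{n-1}$. Hence, a.e.\ in $\Omega\setminus Z$,
\begin{equation}\label{eq:xi}
  \xi\cdot\nabla\log|f|=\frac{J_f}{|f|^n}
  \qquad\text{and}\qquad
  |\xi|\le\frac{|Df|^{n-1}}{|f|^{n-1}}.
\end{equation}

\begin{lem}\label{lem:identities}
If $\varphi\in W^{1,n}(\Omega)$ has compact support in $\Omega\setminus Z$, then
\begin{equation}\label{eq:divfree}
  \int_{\Omega\setminus Z}\xi\cdot\nabla\varphi=0.
\end{equation}
If $U\Subset\Omega$ is open and $0<a<b<\min_{\partial U}|f|$, then
\begin{equation}\label{eq:layer}
  \int_{U\cap\{a<|f|<b\}}\frac{J_f}{|f|^n}=\sigma\log(b/a)\deg(f,0,U).
\end{equation}
\end{lem}

\begin{proof}
Let $g_j$ be mollifications of $f$, so that $g_j\to f$ locally uniformly and in
$W^{1,n}_\loc$. For large $j$, the map $g_j$ has no zeros near $\spt\varphi$.
The field $Y(y)=y/|y|^n$ is divergence-free, so near $\spt\varphi$ the Piola
identity gives
\[
  \divg\bigl((\adj Dg_j)Y(g_j)\bigr)=J_{g_j}\,(\divg Y)(g_j)=0.
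\]
Since $(\adj Dg_j)Y(g_j)\to\xi$ in $L^{n/(n-1)}(\spt\varphi)$, we obtain
\eqref{eq:divfree}.

Next, let $\rho\ge0$ be continuous and vanish outside the annulus
$\{a<|y|<b\}$. For large $j$ we have $|g_j|>b$ on $\partial U$, so
\ref{D:integral} applies to $g_j$ with $y=0$. By \ref{D:stable} and the
convergence $J_{g_j}\to J_f$ in $L^1(U)$, it follows that
$\int_U\rho(f)J_f=\deg(f,0,U)\int\rho$. Now let $\rho$ increase pointwise to
$|y|^{-n}\one_{\{a<|y|<b\}}$. Dominated convergence gives \eqref{eq:layer}.
\end{proof}

\section{An $L^\infty$-estimate and continuity}

For a function $v$ with values in $[-\infty,\infty]$ and for $0\le s<t<\infty$,
we write
\[
  v_{s,t}=\min\{(v-s)^+,\,t-s\}.
\]
The bound in the next lemma is that of \cite[Theorem 1.6]{KO3} and
\cite[Proposition 3.1]{KOZ}, but the hypothesis concerns only the truncations
$v_{s,t}$. The proof is the classical level set iteration; compare
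\cite[Section 4]{St}, and \cite{MS} for degenerate equations.

\begin{lem}\label{lem:sup}
Let $U\subset\R^n$ be open and bounded, let $p,q\in(1,\infty)$ satisfy
$\delta:=(1-p^{-1}-q^{-1})/n>0$, and let $1\le K\in L^p(U)$ and
$0\le A\in L^q(U)$. Let $v\colon U\to[-\infty,\infty]$ be measurable. Suppose
that, whenever $0\le s<t<\infty$, we have $v_{s,t}\in W^{1,1}_0(U)$ and
\[
  \int_U\frac{|\nabla v_{s,t}|^n}{K}\le\int_{\{v>s\}}A.
\]
Then $v\le C(n,p,q)\bigl(\|K\|_{L^p(U)}\|A\|_{L^q(U)}\bigr)^{1/n}|U|^\delta$
a.e.\ in $U$.
\end{lem}

\begin{proof}
Let $m(s)=|\{v>s\}|$, and fix any $M>C_n(\|K\|_p\|A\|_q)^{1/n}$. The function
$v_{s,t}$ equals $t-s$ on $\{v>t\}$, and its gradient vanishes a.e.\ outside
$\{v>s\}$. By \ref{S:sobolev} and H\"older's inequality,
\begin{align*}
  (t-s)\,m(t)^{1-\frac1n}
  &\le C_n\int_{\{v>s\}}|\nabla v_{s,t}|\\
  &\le C_n\Bigl(\int_{\{v>s\}}A\Bigr)^{\frac1n}\|K\|_p^{\frac1n}\,
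     m(s)^{1-\frac1n-\frac1{np}}
  \le M\,m(s)^{1-\frac1n+\delta}.
\end{align*}
Put $s_0=0$ and $s_{k+1}=s_k+2M(2^{-k}|U|)^\delta$. If $m(s_k)\le2^{-k}|U|$,
then this estimate gives
$m(s_{k+1})^{1-1/n}\le\frac12(2^{-k}|U|)^{1-1/n}$, and hence
$m(s_{k+1})\le2^{-k-1}|U|$. By induction $m(s_k)\to0$, and so
\[
  v\le\lim_{k\to\infty}s_k=\frac{2M|U|^\delta}{1-2^{-\delta}}
  \qquad\text{a.e.\ in }U.\qedhere
\]
\end{proof}

In Theorem \ref{thm:main}, we may replace $f$ by $f-y_0$. Since the conditions
on $p$ and $q$ are strict inequalities, we may also replace an infinite exponent
by a large finite one. Writing $A=\Sigma/K$, we arrive at the following
assumptions.

\begin{setting}\label{set}
The exponents $p,q\in(1,\infty)$ satisfy $p>n-1$ and $p^{-1}+q^{-1}<1$. We have
$1\le K\in L^p_\loc(\Omega)$ and $0\le A\in L^q_\loc(\Omega)$, and
$f\in W^{1,n}_\loc(\Omega,\R^n)$ satisfies
\begin{equation}\label{eq:dist}
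  |Df|^n\le K\bigl(J_f+A|f|^n\bigr)\qquad\text{a.e.\ in }\Omega.
\end{equation}
\end{setting}

We pass from Lemma \ref{lem:sup} to continuity by estimating oscillations on
spheres, as in \cite{KO3}.

\begin{prop}\label{prop:cont}
In Setting \ref{set}, the map $f$ has a continuous representative.
\end{prop}

\begin{proof}
Fix $B_R=B(x_0,R)\Subset\Omega$, and choose $\tilde q\in(1,q)$ with
$\alpha:=1-p^{-1}-\tilde q^{-1}>0$. By the Sobolev embedding, all positive
powers of $|f|$ are integrable on $B_R$, so $A|f|^n\in L^{\tilde q}(B_R)$.

Let $r<R$ be a radius for which \ref{S:morrey} holds, with $\beta=n$, for all
coordinate functions $f_i$. Fix $i$ and a sign, and put
$v=\pm f_i-\max_{S_r}(\pm f_i)$ on $B_r$. Then $v_{s,t}$ has zero trace, so
$v_{s,t}\in W^{1,n}_0(B_r)$. Replacing the coordinate $f_i$ of $f$ by $v_{s,t}$
produces a map with Jacobian $\pm J_f\one_{\{s<v<t\}}$, whose integral vanishes
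by \ref{S:null}. Thus \eqref{eq:dist} gives
\[
  \int_{B_r}\frac{|\nabla v_{s,t}|^n}{K}
  \le\int_{\{s<v<t\}}\bigl(J_f+A|f|^n\bigr)\le\int_{\{v>s\}}A|f|^n.
\]
By Lemma \ref{lem:sup}, we have $v\le Cr^\alpha$ a.e., with $C$ independent of
$r$. Using both signs and \ref{S:morrey}, we get
\[
  \essosc_{B_r}f_i\le
  C\Bigl(r\int_{S_r}|Df|^n\,d\cH^{n-1}\Bigr)^{1/n}+Cr^\alpha
  \qquad\text{for a.e.\ }r\in(0,R).
\]
Since $|Df|^n\in L^1(B_R)$ and $1/r$ is not integrable at $0$, the right side
tends to zero along a sequence of such radii $r\to0$. The left side is monotone
in $r$, so it tends to zero as $r\to0$. As $x_0$ was arbitrary, the averages of
$f$ over $B(x,r)$ converge at every $x$ as $r\to0$, and their limit is a
continuous representative.
\end{proof}

From now on $f$ denotes this representative, and $Z=f^{-1}\{0\}$. On
$\Omega\setminus Z$, the inequality \eqref{eq:dist} reads
\begin{equation}\label{eq:H}
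  \frac{|Df|^n}{|f|^n}\le KH,\qquad\text{where}\quad H:=\frac{J_f}{|f|^n}+A.
\end{equation}
In particular, $H\ge0$ and $|\nabla\log|f||^n\le KH$ a.e.\ in
$\Omega\setminus Z$. Multiplying $f$ by a positive constant preserves
\eqref{eq:dist} and changes neither $Z$ nor $H$.

\section{Spheres that avoid the preimage}

We first prove a Caccioppoli inequality. The use of a divergence-form equation
for $\log|f|$ goes back to Reshetnyak \cite{Re}. Our use of truncations is
modeled on the treatment of polar sets in nonlinear potential theory; see
\cite[Chapter 10]{HKM}.

\begin{lem}\label{lem:cacc}
In Setting \ref{set}, suppose that $|f|\le1$ on an open set $D\subset\Omega$.
Let $\eta\ge0$ be a Lipschitz function with compact support in $D$, and let
$E=\{x\in D:|f(x)|>e^{-\eta(x)}\}$. Then
\[
  \int_EH\le n\int_EA+\int_EK^{n-1}|\nabla\eta|^n.
\]
\end{lem}

\begin{proof}
The set $E$ lies in the compact subset $\spt\eta\cap\{|f|\ge e^{-\max\eta}\}$ of
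$D\setminus Z$. Hence $H\in L^1(E)$. For the same reason, the function
$\varphi=(\eta+\log|f|)^+$ on $D\setminus Z$, extended by zero, is admissible in
\eqref{eq:divfree}. Its gradient is $(\nabla\eta+\nabla\log|f|)\one_E$. By
\eqref{eq:divfree}, \eqref{eq:xi}, \eqref{eq:H} and Young's inequality,
\begin{align*}
  \int_E(H-A)=-\int_E\xi\cdot\nabla\eta
  &\le\int_E(KH)^{\frac{n-1}{n}}|\nabla\eta|\\
  &\le\frac{n-1}{n}\int_EH+\frac1n\int_EK^{n-1}|\nabla\eta|^n.
\end{align*}
Rearranging gives the claim.
\end{proof}

The next step is where the strict inequality $p>n-1$ is needed.

\begin{prop}\label{prop:spheres}
In Setting \ref{set}, suppose that $f\not\equiv0$, and let
$B_R=B(x_0,R)\Subset\Omega$. Then $S_r\cap Z=\emptyset$ for a.e.\ $r\in(0,R)$.
\end{prop}

\begin{proof}
Take a ball $D$ with $B_R\Subset D\Subset\Omega$, and scale $f$ so that
$|f|\le1$ on $D$. For integers $k\ge1$, define on $B_R$
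\[
  w_k=1+k^{-1}\log\max\{|f|,e^{-k}\}.
\]
These are continuous $W^{1,n}$-functions with values in $[0,1]$. They converge
to $\chi:=\one_{\Omega\setminus Z}$ at \emph{every} point of $B_R$.

Fix $\zeta\in C_0^\infty(D,[0,1])$ with $\zeta=1$ on $B_R$. Lemma \ref{lem:cacc}
with $\eta=k\zeta$ gives
\[
  \int_{B_R}\frac{|\nabla w_k|^n}{K}
  \le k^{-n}\int_{B_R\cap\{|f|>e^{-k}\}}H
  \le n\int_DA+\int_DK^{n-1}|\nabla\zeta|^n<\infty.
\]
Let $\beta=np/(p+1)$, and note that $\beta>n-1$ because $p>n-1$. By H\"older's
inequality,
\begin{equation}\label{eq:bounded}
  \int_{B_R}|\nabla w_k|^\beta
  \le\Bigl(\int_{B_R}\frac{|\nabla w_k|^n}{K}\Bigr)^{\frac{p}{p+1}}
     \Bigl(\int_{B_R}K^p\Bigr)^{\frac1{p+1}}\le C,
\end{equation}
with $C$ independent of $k$.

Since $\beta>1$, weak compactness gives $\chi\in W^{1,\beta}(B_R)$. As $\chi$
takes only the values $0$ and $1$, its gradient vanishes a.e. This holds for
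every ball $B_R\Subset\Omega$, and $\Omega$ is connected, so $\chi$ is a.e.\
constant in $\Omega$. The open set $\Omega\setminus Z$ is nonempty, and hence
$\chi=1$ a.e.

Consequently, for a.e.\ $r\in(0,R)$, we have $\chi=1$ at $\cH^{n-1}$-a.e.\ point
of $S_r$, the inequality \ref{S:morrey} holds for every $w_k$, and
\[
  L_r:=\liminf_{k\to\infty}\int_{S_r}|\nabla w_k|^\beta\,d\cH^{n-1}<\infty
\]
by \eqref{eq:bounded} and Fatou's lemma. For such $r$, letting $k\to\infty$ in
\ref{S:morrey} gives
\[
  |\chi(x)-\chi(x')|^\beta\le C(n,\beta)L_r|x-x'|^{\beta-n+1}
  \qquad\text{for all }x,x'\in S_r.
\]
Thus $\chi$ is continuous on $S_r$, and so it equals $1$ on all of $S_r$.
\end{proof}

\section{Positivity of the degree}

The following proposition requires neither smallness nor connectedness of $U$,
and it does not depend on the previous section.

\begin{prop}\label{prop:degree}
In Setting \ref{set}, let $U\Subset\Omega$ be open, with
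$\partial U\cap Z=\emptyset$ and $U\cap Z\ne\emptyset$. Then $\deg(f,0,U)\ge1$.
\end{prop}

\begin{proof}
Suppose that $\deg(f,0,U)\le0$. Fix $0<b<\min_{\partial U}|f|$, and put
$v=\log(b/|f|)$ on $U$, with $v=\infty$ on $U\cap Z$. For $0\le s<t<\infty$, the
truncation $v_{s,t}$ is a Lipschitz function of $|f|$ and vanishes near
$\partial U$. Hence $v_{s,t}\in W^{1,n}_0(U)$. Since
$\{s<v<t\}=U\cap\{be^{-t}<|f|<be^{-s}\}$, it follows from \eqref{eq:H} and
\eqref{eq:layer} that
\begin{align*}
  \int_U\frac{|\nabla v_{s,t}|^n}{K}\le\int_{\{s<v<t\}}H
  &=\sigma(t-s)\deg(f,0,U)+\int_{\{s<v<t\}}A\\
  &\le\int_{\{v>s\}}A.
\end{align*}
By Lemma \ref{lem:sup}, we have $v\le C$ a.e.\ for some $C<\infty$. Thus
$|f|\ge be^{-C}$ a.e.\ in $U$, and by continuity everywhere in $U$. This
contradicts $U\cap Z\ne\emptyset$.
\end{proof}

\section{The single-value Reshetnyak theorem}

It remains to count zeros by means of the degree, in the manner of Titus and
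Young \cite{TY}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume Setting \ref{set}, and by Proposition \ref{prop:cont} we may take
$f$ to be continuous. Suppose that $f\not\equiv0$, and let $x_0\in Z$. By
Proposition \ref{prop:spheres}, there is a ball $B\Subset\Omega$ centered at
$x_0$ with $\partial B\cap Z=\emptyset$.

Let $x_1,\dots,x_N$ be distinct points of $B\cap Z$. By the same proposition,
there are balls $U_j\Subset B$ centered at the points $x_j$, with disjoint
closures and with $\partial U_j\cap Z=\emptyset$. The boundary of
$U_0=B\setminus\bigcup_{j=1}^N\overline{U_j}$ also avoids $Z$. Proposition
\ref{prop:degree} gives $\deg(f,0,U_j)\ge1$ for $j\ge1$. Moreover,
$\deg(f,0,U_0)\ge0$, by Proposition \ref{prop:degree} if $U_0$ meets $Z$ and by
\ref{D:solve} otherwise. Therefore \ref{D:add} yields
\[
  N\le\sum_{j=0}^N\deg(f,0,U_j)=\deg(f,0,B).
\]
Thus $B\cap Z$ is finite, which proves (i).

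Given a neighborhood $V\subset\Omega$ of $x_0$, choose $B_r=B(x_0,r)\Subset V$
with $\overline{B_r}\cap Z=\{x_0\}$. By Proposition \ref{prop:degree}, we have
$i(x_0,f)=\deg(f,0,B_r)\ge1$, which is (ii). By \ref{D:stable}, also
$\deg(f,y,B_r)\ge1$ for all $y$ near $0$. Every such $y$ lies in
$f(B_r)\subset f(V)$ by \ref{D:solve}, which proves (iii).
\end{proof}

\section{Proof of the Liouville-type corollary}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
We may assume Setting \ref{set}, with $|f|\le1$ on $\R^n$. Let
$\zeta(x)=\min\{1,(2-|x|)^+\}$ and $\eta_k(x)=\sum_{j=1}^kj^{-1}\zeta(2^{-j}x)$.
Then $\eta_k$ increases to $\infty$ at every point, while
\[
  \int_{\R^n}K^{n-1}|\nabla\eta_k|^n
  =\sum_{j=1}^k\frac{1}{j^n2^{jn}}\int_{\{2^j<|x|<2^{j+1}\}}K^{n-1}
  \le2^n\Lambda\sum_{j=1}^\infty\frac1{j^n}<\infty.
\]
Since $A\in L^1(\R^n)$, Lemma \ref{lem:cacc} and monotone convergence give
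$\int_{\R^n\setminus Z}H<\infty$.

If $f\not\equiv0$ and $Z\ne\emptyset$, then Theorem \ref{thm:main} provides a
ball $B$ with $\partial B\cap Z=\emptyset$ and $\deg(f,0,B)\ge1$. By
\eqref{eq:layer}, we then have $\int_{\R^n\setminus Z}H\ge\sigma\log(b/a)$
whenever $0<a<b<\min_{\partial B}|f|$. Letting $a\to0$ gives a contradiction.
\end{proof}

\end{document}
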